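\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Ped}{\mathrm{Ped}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\Cs}{{$C^*$-al\-ge\-bra}}
\newcommand{\sh}{{$^*$-ho\-mo\-mor\-phism}}

\begin{document}

\title{The two Cuntz semigroups and embeddings of Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
Let $A$ be an arbitrary \Cs{}, and let $E$ and $F$ be countably
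generated Hilbert $A$-modules such that $E$ is Cuntz subequivalent to
$F$. We prove the following:
\begin{enumerate}
\item $E$ embeds isometrically into $F \oplus F$, and $E^k$ embeds
  isometrically into $F^{k+1}$ for all $k$.
\item The classical Cuntz semigroup $W(A)$ is hereditary in the
  stabilised Cuntz semigroup $\Cu(A)$: a class that is dominated by an
  element of $M_n(A)$ has a representative in $M_{2n}(A)$. This answers
  a question of Antoine, Bosa, and Perera. For unital \Cs s the two
  semigroups determine each other.
\item The numbers $k+1$ and $2n$ are best possible.
\item If $A$ is separable and absorbs the Jiang--Su algebra, then $E$
  embeds isometrically into $F \oplus R$ for every full countably
  generated Hilbert $A$-module $R$.
\end{enumerate}
As an application we describe the Pedersen ideal of $A$ in terms of $\Cu(A)$.
\end{abstract}

\section{Introduction} \label{sec:intro}

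\noindent Two different objects go by the name of the Cuntz semigroup of
a \Cs{} $A$. The first, $W(A)$, originates in Cuntz's paper
\cite{Cuntz} and is built from positive elements in matrix algebras
over $A$. The second, $\Cu(A)$, was introduced by Coward, Elliott, and
Ivanescu in \cite{CEI}. It is built from positive elements in
$A \otimes \cK$ or, equivalently, from countably generated Hilbert
$A$-modules. It contains $W(A)$, and it has the advantage that all
increasing sequences have suprema.

Antoine, Bosa, and Perera studied in \cite{ABP} how the two semigroups
are related. They call $W(A)$ \emph{hereditary} if every element of
$\Cu(A)$ that lies below an element of $W(A)$ itself belongs to
$W(A)$. Under this assumption they show that $W(A)$ belongs to a
category named $\mathrm{PreCu}$, and that $\Cu(A)$ is a completion of
$W(A)$. They ask whether $W(A)$ belongs to $\mathrm{PreCu}$ for every
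\Cs{} $A$.

The known answers require some regularity of $A$. Brown, Perera, and
Toms proved in \cite{BPT} that bounded increasing sequences in $W(A)$
have suprema when $A$ has stable rank one. It is shown in \cite{ABP}
that $W(A)$ is hereditary if $A$ has stable rank one or real rank zero.
Blackadar, Robert, Tikuisis, Toms, and Winter reached the same
conclusion in \cite{BRTTW} for \Cs s with finite radius of
comparison.

The source of the difficulty is that Cuntz comparison is an approximate
relation. If $E$ is Cuntz subequivalent to $F$, then $E$ is exhausted by
submodules that embed into $F$, but these embeddings need not be
compatible. When $A$ has stable rank one they can be made compatible,
and $E$ embeds into $F$, see \cite{CEI}. Brown and Ciuperca found in
\cite{BC} Cuntz equivalent modules over a stably finite \Cs{} that are
not isomorphic. Robert and Tikuisis showed in \cite{RT} that Cuntz
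equivalent modules can fail to embed into each other even when $A$ is
commutative.

We show in Section~\ref{sec:emb} that one spare copy of $F$ always
suffices to make the embeddings compatible, and that any number of direct
summands can share the same spare copy. From this we deduce in
Section~\ref{sec:W} that $W(A)$ is hereditary for every \Cs{} $A$, so
that the question from \cite{ABP} has a positive answer. The argument is
short. Correcting a sequence of embeddings by successive unitaries is
the method of \cite{BPT} and \cite{CEI} in the case of stable rank one,
and it is applied to stable \Cs s in \cite{GP}. Our point is that the
unitaries can be obtained from Halmos' dilation \cite{Halmos} with no
hypothesis on $A$, and that the extra space which the dilation takes up
is available again at the next step.

Section~\ref{sec:sharp} shows that our bounds are optimal. Following
Robert and Tikuisis we use vector bundles that are trivial over all
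compact sets. An additional construction, with flag bundles, is needed to
make the obstruction persist throughout a Cuntz class. In
Section~\ref{sec:Z} we prove that the spare summand can be taken
arbitrarily small if $A$ absorbs the Jiang--Su algebra $\cZ$.

\section{Preliminaries on Cuntz comparison and Hilbert modules}
\label{sec:prelim}

\noindent For positive elements $a,b$ in $A \otimes \cK$ one writes
$a \precsim b$ if $a$ is a limit of elements of the form $x^*bx$, and
$a \sim b$ if also $b \precsim a$. The equivalence classes
$[a]$ form the ordered abelian semigroup $\Cu(A)$, with addition given
by direct sum. The classes of positive elements in
$\bigcup_n M_n(A)$ form the subsemigroup $W(A)$, which carries the
induced order.

In a partially ordered set, $x \ll y$ means that whenever $(z_j)$ is an
increasing sequence whose supremum exists and dominates $y$, then
$x \le z_j$ for some $j$. A sequence $(x_j)$ is \emph{rapidly
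increasing} if $x_j \ll x_{j+1}$ for all $j$. By \cite{CEI}, every
increasing sequence in $\Cu(A)$ has a supremum, addition is compatible
with suprema and with $\ll$, and $[a]$ is the supremum of the rapidly
increasing sequence $[(a-1/j)_+]$.

An \emph{embedding} of one Hilbert $A$-module into another is a module
map that preserves the inner product. It need not be
adjointable. We write $E \emb F$ if there is an embedding of $E$ into
$F$. The compact operators from $E$ to $F$ are denoted by $\cK(E,F)$.
They form the closed span of the operators
$\theta_{\xi,\eta} \colon \zeta \mapsto \xi \langle \eta,\zeta\rangle$.

Identify $A \otimes \cK$ with $\cK(\ell^2(A))$, and put
$H_a = \overline{a\,\ell^2(A)}$ for $a \in (A \otimes \cK)^+$. If
$a \in A^+$, then $H_a$ is the right ideal $\overline{aA}$. The following
facts are standard (see \cite{CEI}, \cite{ORT}, and
\cite[Section~2]{Ror:UHFII}):
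\begin{itemize}
\item[(a)] Each countably generated Hilbert $A$-module is isomorphic to
  some $H_a$, and $\cK(H_a)$ is the hereditary sub-\Cs{} of
  $A \otimes \cK$ generated by $a$.
\item[(b)] The countably generated closed submodules of $A^n$ are
  precisely the modules $H_a$ with $a \in M_n(A)^+$.
\item[(c)] $a \precsim b$ if and only if $H_{(a-\ep)_+} \emb H_b$ for
  all $\ep>0$. In particular, $H_a \emb H_b$ implies $a \precsim b$.
\item[(d)] If $\|a-b\| < \ep$, then $(a-\ep)_+ \precsim b$.
\end{itemize}
We say that $E$ is \emph{Cuntz subequivalent} to $F$, written
$E \precsim F$, if $E \cong H_a$ and $F \cong H_b$ with $a \precsim b$.

The following exhaustion of a module $E = H_a$ will be used
repeatedly. Let $f_j$ be the continuous function that is $0$ on
$[0,1/(j+1)]$, is $1$ on $[1/j,\infty)$, and is linear in between. Put
\begin{equation} \label{eq:exhaust}
E_j = H_{(a-1/j)_+}, \qquad c_j = f_j(a), \qquad j \in \N.
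\end{equation}
Then $E_1 \subseteq E_2 \subseteq \cdots$ has dense union in $E$, and
$c_j$ is a positive contraction in $\cK(E_{j+1})$ which acts as the
identity on $E_j$.

Although an embedding may have no adjoint, it can be used to transport
compact operators. This is well known, cf.\ \cite{KPW}, and we include
the proof for convenience.

\begin{lemma} \label{lm:transport}
Let $\varphi \colon G \to F$ and $\psi \colon G \to F'$ be embeddings of
Hilbert $A$-modules. There is an isometric linear map
$\cK(G) \to \cK(F,F')$, written $c \mapsto \psi c \varphi^*$, that takes
$\theta_{\xi,\eta}$ to $\theta_{\psi\xi,\varphi\eta}$. It satisfies
\begin{equation} \label{eq:transport}
(\psi c \varphi^*)\varphi = \psi c, \qquad
(\psi c \varphi^*)^* = \varphi c^* \psi^*,
\end{equation}
and $c \mapsto \varphi c \varphi^*$ is a \sh.
\end{lemma}

\begin{proof}
Let $c = \sum_{i=1}^k \theta_{\xi_i,\eta_i}$. Then $c = ST^*$, where
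$S,T \colon A^k \to G$ are the adjointable maps given by
$S(a_i) = \sum \xi_i a_i$ and $T(a_i) = \sum \eta_i a_i$. Hence
$\|c\| = \|(S^*S)^{1/2}(T^*T)^{1/2}\|$. This number depends only on the
matrices $S^*S = (\langle \xi_i,\xi_j\rangle)$ and
$T^*T = (\langle \eta_i,\eta_j\rangle)$, so it is also the norm of
$\sum \theta_{\psi\xi_i,\varphi\eta_i}$. The map is therefore well
defined and isometric. The remaining claims are immediate for the
operators $\theta_{\xi,\eta}$, and they follow in general by linearity
and continuity.
\end{proof}

\section{The embedding theorem} \label{sec:emb}

\noindent Throughout this section $A$ is an arbitrary \Cs.

\begin{lemma} \label{lm:symmetry}
Let $\varphi \colon G \to F$ and $\rho \colon G \to R$ be embeddings of
Hilbert $A$-modules, and let $c$ be a positive contraction in $\cK(G)$.
There is a self-adjoint unitary $s$ on $F \oplus R$ such that
$s(\varphi\xi,0) = (0,\rho\xi)$ for all $\xi \in G$ with $c\xi=\xi$.
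\end{lemma}

\begin{proof}
The operator $y = \rho c \varphi^* \in \cK(F,R)$ is a contraction, and so
$$s = \begin{pmatrix} (1-y^*y)^{1/2} & y^* \\ y & -(1-yy^*)^{1/2}
\end{pmatrix}$$
is a self-adjoint unitary on $F \oplus R$. Suppose that $c\xi=\xi$. By
\eqref{eq:transport} we have $y\varphi\xi = \rho\xi$ and
$y^*\rho\xi = \varphi\xi$. Thus $(1-y^*y)\varphi\xi=0$, whence
$(1-y^*y)^{1/2}\varphi\xi=0$ and $s(\varphi\xi,0) = (0,\rho\xi)$.
\end{proof}

\begin{lemma} \label{lm:move}
Let $\varphi,\varphi' \colon G \to F$ be embeddings, let $c$ be a
positive contraction in $\cK(G)$, and suppose that $G \emb R$. There is a
unitary $u$ on $F \oplus R$ such that
$u(\varphi'\xi,0) = (\varphi\xi,0)$ for all $\xi \in G$ with $c\xi=\xi$.
\end{lemma}

\begin{proof}
Fix an embedding $\rho \colon G \to R$. Let $s$ and $s'$ be the
self-adjoint unitaries that Lemma~\ref{lm:symmetry} gives for the pairs
$(\varphi,\rho)$ and $(\varphi',\rho)$, and put $u = ss'$. If $c\xi=\xi$,
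then $u(\varphi'\xi,0) = s(0,\rho\xi) = (\varphi\xi,0)$.
\end{proof}

\begin{lemma} \label{lm:telescope}
Let $G_1 \subseteq G_2 \subseteq \cdots$ be closed submodules of a
Hilbert $A$-module $G$ with dense union, and let
$\Phi_j \colon G_j \to H$ be embeddings into a Hilbert $A$-module $H$.
Suppose that for each $j$ there is a unitary $u_j$ on $H$ with
$u_j\Phi_{j+1}\xi = \Phi_j\xi$ for all $\xi \in G_j$. Then $G \emb H$.
\end{lemma}

\begin{proof}
Put $\Psi_1 = \Phi_1$ and $\Psi_j = u_1u_2\cdots u_{j-1}\Phi_j$ for
$j \ge 2$. Then $\Psi_{j+1}$ extends $\Psi_j$. The resulting map on
$\bigcup_j G_j$ preserves inner products, so it extends by continuity to
an embedding of $G$ into $H$.
\end{proof}

\noindent The two vectors $(\varphi'\xi,0)$ and $(\varphi\xi,0)$ in
Lemma~\ref{lm:move} both have zero component in $R$. This is why a single
copy of $R$ is enough in the next theorem.

\begin{theorem} \label{thm:emb}
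Let $I$ be $\{1,\dots,k\}$ or $\N$. Let $E^{(i)}$, $F^{(i)}$, $i \in I$,
and $R$ be countably generated Hilbert $A$-modules such that
$E^{(i)} \precsim F^{(i)}$ and $E^{(i)} \precsim R$ for all $i \in I$.
Then
$$\bigoplus_{i \in I} E^{(i)} \; \emb \;
\Big(\bigoplus_{i \in I} F^{(i)}\Big) \oplus R.$$
\end{theorem}

\begin{proof}
Denote the module on the left by $G$ and the one on the right by $H$. Let
$E^{(i)}_j$ and $c^{(i)}_j$ be as in \eqref{eq:exhaust} for the module
$E^{(i)}$. By (c) there are embeddings
$$\varphi^{(i)}_j \colon E^{(i)}_{j+1} \to F^{(i)}, \qquad i \in I, \;
j \in \N,$$
and moreover $E^{(i)}_{j+1} \emb R$. Apply Lemma~\ref{lm:move} to
$\varphi^{(i)}_j$, the restriction of $\varphi^{(i)}_{j+1}$ to
$E^{(i)}_{j+1}$, and the operator $c^{(i)}_j$. We get a unitary
$u^{(i)}_j$ on $F^{(i)} \oplus R$ such that
\begin{equation} \label{eq:move}
u^{(i)}_j \varphi^{(i)}_{j+1}\xi = \varphi^{(i)}_j\xi, \qquad
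\xi \in E^{(i)}_j,
\end{equation}
where $F^{(i)}$ is regarded as a submodule of $F^{(i)} \oplus R$. Extend
$u^{(i)}_j$ to a unitary on $H$ that is the identity on $F^{(l)}$ for all
$l \ne i$.

Let $I_j = I \cap \{1,\dots,j\}$, and put
$G_j = \bigoplus_{i \in I_j} E^{(i)}_j$. These submodules increase and
have dense union in $G$. Let $\Phi_j \colon G_j \to H$ be the embedding
that agrees with $\varphi^{(i)}_j$ on $E^{(i)}_j$. Let $u_j$ be the
product, in any order, of the unitaries $u^{(i)}_j$, $i \in I_j$.

Take $i \in I_j$ and $\xi \in E^{(i)}_j$. Both $\varphi^{(i)}_{j+1}\xi$
and $\varphi^{(i)}_j\xi$ belong to $F^{(i)}$, so both are fixed by
$u^{(l)}_j$ when $l \ne i$. Together with \eqref{eq:move} this shows that
$u_j\Phi_{j+1}\xi = \Phi_j\xi$. By linearity the same identity holds on
all of $G_j$, and Lemma~\ref{lm:telescope} applies.
\end{proof}

\begin{corollary} \label{cor:emb}
Let $E$ and $F$ be countably generated Hilbert $A$-modules with
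$E \precsim F$. Then $E^k \emb F^{k+1}$ for every natural number $k$. In
particular, $E \emb F \oplus F$.
\end{corollary}

\begin{proof}
Take $E^{(i)} = E$ and $F^{(i)} = R = F$ in Theorem~\ref{thm:emb}.
\end{proof}

\noindent It follows that no numerical dimension can tell the two
orders apart. Indeed, let $d$ be a function from countably generated
Hilbert $A$-modules to $[0,\infty]$ that is additive on direct sums and
monotone under embeddings. If $E \precsim F$, then
$k\,d(E) \le (k+1)\,d(F)$ for all $k$, and so $d(E) \le d(F)$.

In terms of elements, Corollary~\ref{cor:emb} replaces the approximation
in the definition of Cuntz comparison by an identity with two terms.

\begin{corollary} \label{cor:elements}
Let $a,b$ be positive elements in $A$ with $a \precsim b$. Then
$a = x_1^*x_1 + x_2^*x_2$ for some $x_1,x_2$ in $\overline{bA}$.
\end{corollary}

\begin{proof}
Let $(x_1,x_2)$ be the image of $a^{1/2}$ under an embedding of
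$\overline{aA}$ into $\overline{bA} \oplus \overline{bA}$.
\end{proof}

\section{Applications to the Cuntz semigroup} \label{sec:W}

\noindent We can now settle the problem described in the introduction.

\begin{theorem} \label{thm:hereditary}
The semigroup $W(A)$ is hereditary in $\Cu(A)$ for every \Cs{} $A$. More
precisely, if $a \in (A \otimes \cK)^+$ and $b \in M_n(A)^+$ satisfy
$a \precsim b$, then there is $c \in M_{2n}(A)^+$ such that
$H_a \cong H_c$, and hence $a \sim c$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:emb} there is an embedding of $H_a$ into
$H_b \oplus H_b \subseteq A^{2n}$. Its image is a countably generated
closed submodule of $A^{2n}$, so by (b) it equals $H_c$ for some
$c \in M_{2n}(A)^+$. It follows from (c) that $a \sim c$.
\end{proof}

\noindent The objects of the category $\mathrm{PreCu}$ from \cite{ABP} are
the ordered abelian monoids in which every element is the supremum of a
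rapidly increasing sequence, and in which addition is compatible with
$\ll$ and with those suprema of increasing sequences that exist.

\begin{corollary} \label{cor:PreCu}
Let $A$ be any \Cs.
\begin{enumerate}
\item Each increasing sequence in $W(A)$ with an upper bound in $W(A)$
  has a supremum in $W(A)$, and this is also its supremum in $\Cu(A)$.
\item The relation $\ll$ of the ordered set $W(A)$ is the restriction of
  the relation $\ll$ of $\Cu(A)$.
\item $W(A)$ belongs to $\mathrm{PreCu}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i). The supremum formed in $\Cu(A)$ lies below the given upper bound, so
it belongs to $W(A)$ by Theorem~\ref{thm:hereditary}.

(ii). Let $x,y \in W(A)$, and write $y=[b]$ with $b \in M_n(A)^+$. If
$x \ll y$ in $W(A)$, then $x \le [(b-\ep)_+]$ for some $\ep>0$, and so
$x \ll y$ in $\Cu(A)$. The converse holds because, by (i), the supremum
of an increasing sequence in $W(A)$, when it exists, is also its
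supremum in $\Cu(A)$.

(iii) follows from (i), (ii), and the corresponding properties of
$\Cu(A)$.
\end{proof}

\noindent Thus the hypothesis of the completion theorem in \cite{ABP} is
always satisfied. For unital \Cs s one can also pass in the opposite
direction, so that the two semigroups are equivalent invariants.
Isomorphisms below are isomorphisms of ordered semigroups.

\begin{corollary} \label{cor:invariant}
Let $A$ and $B$ be unital \Cs s. Then
\begin{equation} \label{eq:W}
W(A) = \{x \in \Cu(A) \mid x \ll y \text{ for some } y \in \Cu(A)\},
\end{equation}
and restriction is a bijection from the set of isomorphisms
$\Cu(A) \to \Cu(B)$ onto the set of isomorphisms $W(A) \to W(B)$.
\end{corollary}

\begin{proof}
If $x \in W(A)$, then $x \le n[1] \ll n[1]$ for some $n$. If
$x \ll [b]$, then $x \le [(b-\ep)_+]$ for some $\ep>0$. Approximating $b$
by a positive element of some $M_n(A)$ and using (d), we see that $x$
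lies below an element of $W(A)$. Theorem~\ref{thm:hereditary} now gives
\eqref{eq:W}. It follows that each isomorphism $\Cu(A) \to \Cu(B)$ maps
$W(A)$ onto $W(B)$. Since it preserves suprema, it is determined by its
restriction.

Let $\alpha \colon W(A) \to W(B)$ be an isomorphism. Given
$x \in \Cu(A)$, choose a rapidly increasing sequence $(x_j)$ with
supremum $x$. It lies in $W(A)$ by \eqref{eq:W}, and we put
$\overline{\alpha}(x) = \sup_j \alpha(x_j)$. If $x \le y$ and $(y_j)$ is
such a sequence for $y$, then each $x_j$ lies below some $y_l$. Hence
$\overline{\alpha}$ is well defined and order preserving. It is additive
because sums of rapidly increasing sequences are rapidly increasing, and
it extends $\alpha$ by Corollary~\ref{cor:PreCu}~(i). By
Corollary~\ref{cor:PreCu}~(ii) the sequence $(\alpha(x_j))$ is rapidly
increasing in $\Cu(B)$. The same construction applied to $\alpha^{-1}$
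therefore yields an inverse of $\overline{\alpha}$.
\end{proof}

\noindent For non-unital \Cs s the condition in \eqref{eq:W} has an
algebraic meaning. The Pedersen ideal $\Ped(A)$ is the smallest dense
two-sided ideal in $A$. A positive element belongs to it if and only if
it is dominated by a finite sum of elements $f(c)$, where $c \in A^+$ and
$f$ is a positive continuous function that vanishes near $0$, see
\cite[Section~5.6]{Ped}.

\begin{corollary} \label{cor:Ped}
A positive element $a$ in a \Cs{} $A$ belongs to $\Ped(A)$ if and only if
$[a] \ll y$ for some $y \in \Cu(A)$. A simple \Cs{} $A$ with a strictly
positive element $h$ is algebraically simple if and only if $[h] \ll y$
for some $y \in \Cu(A)$.
\end{corollary}

\begin{proof}
If $a \le \sum f_i(c_i)$ as above, then
$[a] \le \sum [f_i(c_i)] \ll \sum [c_i]$.

Suppose conversely that $[a] \ll [b]$, so that $a \precsim (b-\ep)_+$ for
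some $\ep>0$. Using an approximate unit for $A$ we find a positive
contraction $e \in A$, a number $\delta>0$, and $n \in \N$ such that
$d = (e-\delta)_+ \otimes 1_n$ satisfies $\|dbd-b\| < \ep$. Then
$a \precsim dbd \precsim d$ by (d). By Corollary~\ref{cor:emb} the module
$\overline{aA}$ embeds into the direct sum of $2n$ copies of
$\overline{(e-\delta)_+A}$. The coordinates $x_i$ of the image of
$a^{1/2}$ satisfy $a = \sum_{i=1}^{2n} x_i^*x_i$. Choose a positive
continuous function $f$ that vanishes near $0$ and is $1$ on
$[\delta,\infty)$. Then $x_i = f(e)x_i$ belongs to $\Ped(A)$ for all $i$,
and hence so does $a$.

A simple \Cs{} is algebraically simple if and only if it equals its
Pedersen ideal. As $[a] \le [h]$ for all $a \in A^+$, the second claim
follows from the first.
\end{proof}

\section{Optimality of the bounds} \label{sec:sharp}

\noindent All vector bundles in this section are complex and are equipped
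with Hermitian metrics, and cohomology is taken with integer
coefficients. We refer to \cite{Hat} and \cite{Hus} for the topological
facts that are used.

Let $X$ be a compact metrisable space, and let $V$ be a vector bundle
over an open subset $\Omega$ of $X$. The continuous sections of $V$ that
vanish at infinity form a countably generated Hilbert $C(X)$-module
$\Gamma_0(V)$. An embedding of $\Gamma_0(V)$ into $C(X)^m$ preserves
inner products at each point, so it realises $V$ as a subbundle of
$\Omega \times \C^m$.

\begin{lemma} \label{lm:local}
If $V$ has rank $n$ and is trivial over each compact subset of $\Omega$,
then $\Gamma_0(V) \precsim C(X)^n$.
\end{lemma}

\begin{proof}
Identify $\Gamma_0(V)$ with $H_a$, where $a \in C(X,\cK)^+$. All inner
products in this module vanish outside $\Omega$, and hence so does $a$.
Let $\ep>0$. The sections that belong to $H_{(a-\ep)_+}$ vanish outside
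the compact subset $\{x \mid \|a(x)\| \ge \ep\}$ of $\Omega$. A unitary
trivialisation of $V$ over a compact neighbourhood of this set gives an
embedding of $H_{(a-\ep)_+}$ into $C(X)^n$. Now use (c).
\end{proof}

\noindent Fix a natural number $n$. Let $U$ be the mapping telescope of
a sequence $S^{2n-1} \to S^{2n-1} \to \cdots$ of cellular maps of degree
two. It is a countable, locally finite CW-complex of dimension $2n$. The
finite telescopes $U_1 \subseteq U_2 \subseteq \cdots$ are compact and
homotopy equivalent to $S^{2n-1}$, and their interiors cover $U$.

\begin{lemma} \label{lm:phantom}
There is a vector bundle $V$ of rank $n$ over $U$ that is trivial over
each compact subset, and whose total Chern class is $1+\gamma$, where
$\gamma \in H^{2n}(U)$ has infinite order and $\gamma^2=0$.
\end{lemma}

\begin{proof}
Milnor's exact sequence gives
$$H^{2n}(U) \;\cong\; {\varprojlim}^1 \big(\Z \xleftarrow{\;2\;} \Z
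\xleftarrow{\;2\;} \cdots \big) \;\cong\; \Z_2/\Z,$$
where $\Z_2$ denotes the $2$-adic integers. This group is uncountable and
its torsion subgroup is countable, so it contains an element $\omega$ of
infinite order. Since $U$ has dimension $2n$, Hopf's classification
theorem provides a map $f \colon U \to S^{2n}$ that pulls a generator of
$H^{2n}(S^{2n})$ back to $\omega$.

Let $\beta$ be the Bott bundle of rank $n$ over $S^{2n}$. Its top Chern
class is $(n-1)!$ times a generator. Put $V = f^*\beta$ and
$\gamma = c_n(V) = \pm(n-1)!\,\omega$. Then $c(V) = 1+\gamma$ and
$\gamma^2=0$. The restriction of $f$ to $U_l \simeq S^{2n-1}$ is
null-homotopic, so $V$ is trivial over each $U_l$.
\end{proof}

\noindent The next proposition shows that one cannot save even a single
dimension in Corollary~\ref{cor:emb}. The one-point compactification of a
space $Y$ is denoted by $Y^+$.

\begin{proposition} \label{prop:sharp}
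Put $A = C(U^+)$ and $E = \Gamma_0(V)$. Then $E \precsim A^n$, and for
natural numbers $k,m$ one has $E^k \emb A^m$ if and only if
$m \ge (k+1)n$.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lm:local}, and the ``if'' part then follows
from Corollary~\ref{cor:emb}. Suppose that $E^k \emb A^m$. The direct sum
of $k$ copies of $V$ is then a subbundle of $U \times \C^m$. Its
orthogonal complement has rank $m-kn$ and total Chern class
$(1+\gamma)^{-k} = 1-k\gamma$. The $n$th Chern class of the complement is
thus non-zero, which forces $m-kn \ge n$.
\end{proof}

\noindent This example does not show that $2n$ is needed to represent a
Cuntz \emph{class}, because $E$ is Cuntz equivalent to the submodule
$C_0(U)^n$ of $A^n$. To obtain such an example we split $V$ into line
bundles and let the rank of the module increase by one at a time. The
Cuntz class will then remember each of the line bundles, and hence their
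sum.

\begin{theorem} \label{thm:sharp}
For each $n \ge 2$ there are a compact metrisable space $X$ and a
positive element $a$ in $C(X) \otimes \cK$ such that $[a] \le n[1]$, and
such that $a$ is not Cuntz equivalent to any positive element in
$M_{2n-1}(C(X))$.
\end{theorem}

\begin{proof}
Let $\pi \colon Y \to U$ be the bundle of complete flags in $V$. By the
splitting principle, $\pi^*$ is injective on cohomology and
$\pi^*V = L_1 \oplus \cdots \oplus L_n$ for line bundles $L_j$ over $Y$.
Put $Y_l = \pi^{-1}(U_l)$. As $V$ is trivial over $U_l$, the space $Y_l$
is the product of $U_l$ with the flag manifold of $\C^n$. It is compact,
and it is simply connected because $n \ge 2$.

Note first that a line bundle over $Y$ is trivial if it is trivial over
each $Y_l$. Indeed, unit sections over $Y_l$ and over $Y_{l+1}$ differ on
$Y_l$ by a function $e^{ih}$, with $h$ real and continuous. Since $h$
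extends to $Y_{l+1}$, every unit section over $Y_l$ extends to one over
$Y_{l+1}$, and by induction to one over $Y$. Consequently, two line
bundles over $Y$ are isomorphic if they are isomorphic over each $Y_l$.

Put $X = Y^+ \times [0,n]$. Let $\widetilde{L}_j$ be the pull-back of
$L_j$ to the open subset $Y \times (j-1,n]$ of $X$, and choose
$a \in C(X,\cK)^+$ such that
$$H_a \cong \Gamma_0(\widetilde{L}_1) \oplus \cdots \oplus
\Gamma_0(\widetilde{L}_n).$$
This module embeds into the module of sections, vanishing at infinity, of
the pull-back of $V$ to $Y \times [0,n]$. Hence $[a] \le n[1]$ by
Lemma~\ref{lm:local}. For $y \in Y$ and $j-1 < t \le j$ the operator
$a(y,t)$ has rank $j$, and the ranges of $a$ over $Y \times \{j\}$ form a
bundle isomorphic to $L_1 \oplus \cdots \oplus L_j$.

Suppose that $b \in M_m(C(X))^+$ and $b \sim a$. We shall show that
$m \ge 2n$. Cuntz equivalence is preserved by restriction to closed
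subsets of $X$. In particular, $a$ and $b$ have the same rank at each
point. For $j=1,\dots,n$ the ranges of $b$ therefore form a vector bundle
$\widetilde{W}_j$ of rank $j$ over $Y \times (j-1,j]$. Let $W_j$ be its
restriction to $Y \times \{j\}$, viewed as a subbundle of
$Y \times \C^m$. On the compact set $Y_l \times \{j\}$ both $a$ and $b$
have constant rank $j$, so there they are Cuntz equivalent to their range
projections. Cuntz comparison of projections is Murray--von Neumann
comparison, and the ranks agree. It follows that
\begin{equation} \label{eq:local}
W_j|_{Y_l} \cong (L_1 \oplus \cdots \oplus L_j)|_{Y_l}, \qquad
j = 1,\dots,n, \quad l \in \N.
\end{equation}

We claim that $W_j$ is isomorphic to a subbundle of $W_{j+1}$ for $j<n$.
The set of points $(y,t)$ in $Y \times [0,n]$ for which $b(y,t)$ is
injective on the fibre $W_j(y)$ is open and contains $Y \times \{j\}$.
For each $l$ it thus contains $Y_l \times [j,j+\delta_l]$ for some
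$\delta_l>0$, and so it contains the graph of a continuous function
$g \colon Y \to (j,j+1]$. The maps $b(y,g(y))$ embed $W_j$ into the
pull-back of $\widetilde{W}_{j+1}$ along $y \mapsto (y,g(y))$. This
pull-back is isomorphic to $W_{j+1}$, because $g$ is homotopic within
$(j,j+1]$ to the constant function $j+1$. The claim is proved.

By the claim there are line bundles $L'_1,\dots,L'_n$ over $Y$ such that
$W_j \cong L'_1 \oplus \cdots \oplus L'_j$ for all $j$. Taking
determinant bundles in \eqref{eq:local}, for $j$ and for $j-1$, we find
that $L'_j$ and $L_j$ are isomorphic over each $Y_l$. They are then
isomorphic over $Y$ by the second paragraph of the proof, and so
$W_n \cong \pi^*V$.

The orthogonal complement of $W_n$ in $Y \times \C^m$ has rank $m-n$ and
total Chern class $1-\pi^*\gamma$. Since $\pi^*\gamma$ is a non-zero
element of $H^{2n}(Y)$, we conclude that $m-n \ge n$.
\end{proof}

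\noindent The bound in Theorem~\ref{thm:hereditary} is optimal for $n=1$
as well. If $X$ and $a$ are as in Theorem~\ref{thm:sharp} with $n=2$, and
if $A = M_2(C(X))$, then $[a] \le [1_A]$ although $[a]$ has no
representative in $A$.

\section{Embeddings over $\cZ$-absorbing \Cs s} \label{sec:Z}

\noindent In this last section we show that the condition
$E \precsim R$ on the spare summand can be weakened to a condition on
ideals when $A$ is \emph{$\cZ$-absorbing}, that is, when
$A \cong A \otimes \cZ$.

We use the following facts about the Jiang--Su algebra, see \cite{JS} and
\cite[Theorem~2.1 and Lemma~4.4]{Ror:Z}. It is simple, unital, infinite
dimensional, and isomorphic to $\cZ \otimes \cZ$. If $p$ and $q$ are
relatively prime, then the dimension drop algebra
$$I_{p,q} = \{f \in C([0,1],M_p \otimes M_q) \mid
f(0) \in M_p \otimes 1, \; f(1) \in 1 \otimes M_q\}$$
embeds unitally into $\cZ$. If $B$ is $\cZ$-absorbing, then there are
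isomorphisms $\sigma_k \colon B \otimes \cZ \to B$ such that
$\sigma_k(b \otimes 1) \to b$ for all $b \in B$.

The next lemma is in essence due to Robert, \cite{Rob}, and the use of
nilpotent elements goes back to \cite{Ror:UHF}. We give a direct proof of
the version that we need.

\begin{lemma} \label{lm:nilpotent}
Let $B$ be a $\cZ$-absorbing \Cs. Let $y \in B$ and $e \in B^+$ be such
that $ey=ye=0$ and $y \in \overline{BeB}$. Then $y$ is a limit of
invertible elements in $B + \C 1$.
\end{lemma}

\begin{proof}
Nilpotent elements are limits of invertible ones. In view of the
isomorphisms $\sigma_k$ it is therefore enough to show that $y \otimes 1$
is a limit of products of two nilpotent elements in $B \otimes \cZ$. As
$\cZ \cong \cZ \otimes \cZ$, we may for this purpose replace $B$ by
$B \otimes \cZ$ and $y$ by $y \otimes 1$. Tensoring $e$ with two non-zero
orthogonal positive elements of $\cZ$, we can thus assume that there are
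orthogonal positive elements $e_1,e_2 \in B$, each of which satisfies the
hypotheses on $e$.

Put $a = y^*y+yy^*$. For $\ep>0$ let $G = \overline{(a-\ep)_+B}$, and
identify $\cK(G)$ with the hereditary sub-\Cs{} of $B$ generated by
$(a-\ep)_+$. The distance from $y$ to $\cK(G)$ tends to zero with $\ep$.
So we fix $\ep$ and $z \in \cK(G)$, and we show that $z \otimes 1$ is a
product of two nilpotent elements.

Since $a$ belongs to the closed ideal generated by $e_1$, and to the one
generated by $e_2$, there is $p \in \N$ with
$[(a-\ep/2)_+] \le p[e_1]$ and $[(a-\ep/2)_+] \le p[e_2]$. Put $q=p+1$. By
(c), $G$ embeds into $\overline{e_1B} \otimes \C^p$ and into
$\overline{e_2B} \otimes \C^q$. We obtain embeddings
$$\iota_0 \colon G \otimes \C^{p+1} \to B \otimes \C^p, \qquad
\iota_1 \colon G \otimes \C^{q+1} \to B \otimes \C^q,$$
that are the inclusion maps on $G \otimes \C^p$ and on $G \otimes \C^q$,
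and that take the last copy of $G$ into $\overline{e_1B} \otimes \C^p$
and into $\overline{e_2B} \otimes \C^q$, respectively. Put
$$\Lambda_0 = \{1,\dots,p\} \times \{1,\dots,q\}, \qquad
\Lambda = \big(\{1,\dots,p+1\} \times \{1,\dots,q+1\}\big) \setminus
\{(p+1,q+1)\}.$$
The space $\C^\Lambda$, with basis $(\delta_\lambda)$, is the sum of the
subspaces $\C^{p+1} \otimes \C^q$ and $\C^p \otimes \C^{q+1}$. Because
$a$, $e_1$, and $e_2$ are pairwise orthogonal, the amplifications of
$\iota_0$ and $\iota_1$ combine to an embedding
$\iota \colon G \otimes \C^\Lambda \to B \otimes \C^p \otimes \C^q$. By
Lemma~\ref{lm:transport} it induces a \sh{}
$$\kappa \colon \cK(G) \otimes \cK(\C^\Lambda) \to
B \otimes M_p \otimes M_q.$$
Let $P$ be the projection onto $\C^{\Lambda_0}$. By construction, for
$c \in \cK(G)$ we have $\kappa(c \otimes P) = c \otimes 1 \otimes 1$ and
\begin{equation} \label{eq:ends}
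\kappa(c \otimes M_{p+1} \otimes 1_q) \subseteq B \otimes M_p \otimes 1,
\qquad
\kappa(c \otimes 1_p \otimes M_{q+1}) \subseteq B \otimes 1 \otimes M_q.
\end{equation}

Define partial isometries $s_0 \in M_{p+1} \otimes 1_q$ and
$s_1 \in 1_p \otimes M_{q+1}$, both with initial projection $P$, by
$s_0\delta_{(i,j)} = \delta_{(i+1,j)}$ and
$s_1\delta_{(i,j)} = \delta_{(i,j+1)}$ for $(i,j) \in \Lambda_0$. Order
$\Lambda$ linearly so that the points of $\Lambda_0$ come first, in
lexicographic order. For each $t \in [0,1]$ the vectors
$$v_\lambda(t) = (1-t)s_0\delta_\lambda + t s_1\delta_\lambda, \qquad
\lambda \in \Lambda_0,$$
are linearly independent. To see this, identify $\delta_{(i,j)}$ with the
monomial $T_0^iT_1^j$ and use that multiplication by $(1-t)T_0+tT_1$ is
injective on $\C[T_0,T_1]$. Moreover, $v_\lambda(t)$ lies in the span of
$\{\delta_\mu \mid \mu > \lambda\}$.

Apply the Gram--Schmidt process to these vectors, in decreasing order of
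$\lambda$. We get orthonormal vectors $w_\lambda(t)$ that depend
continuously on $t$, and $w_\lambda(t)$ still lies in the span of
$\{\delta_\mu \mid \mu > \lambda\}$. Let $s_t$ map $\delta_\lambda$ to
$w_\lambda(t)$ for $\lambda \in \Lambda_0$, and to $0$ otherwise. This
agrees with the earlier definition at $t=0$ and $t=1$, where the vectors
$v_\lambda(t)$ are already orthonormal. Each $s_t$ is strictly
triangular, and $s_t^*s_t = P$.

Write $z = z_1z_2$ with $z_1,z_2 \in \cK(G)$. By \eqref{eq:ends} the two
functions $t \mapsto \kappa(z_1 \otimes s_t^*)$ and
$t \mapsto \kappa(z_2 \otimes s_t)$ belong to
$B \otimes I_{p,q} \subseteq B \otimes \cZ$. They are nilpotent, and
their product is $z \otimes 1$.
\end{proof}

\noindent For a Hilbert $A$-module $E$ let $J(E)$ be the closed ideal in
$A$ spanned by the inner products of vectors in $E$. The module is
\emph{full} if $J(E)=A$.

\begin{theorem} \label{thm:Z}
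Let $A$ be a separable $\cZ$-absorbing \Cs. Let $E$, $F$, and $R$ be
countably generated Hilbert $A$-modules such that $E \precsim F$ and
$J(E) \subseteq J(R)$. Then $E \emb F \oplus R$.
\end{theorem}

\begin{proof}
By (a), the \Cs{} $B = \cK(F \oplus R)$ is isomorphic to a hereditary
sub-\Cs{} of $A \otimes \cK$, so it is $\cZ$-absorbing by
\cite[Section~3]{TW}. Let $e$ be a strictly positive element of
$\cK(R) \subseteq B$.

Let $E_j$ and $c_j$ be as in \eqref{eq:exhaust}, and use (c) to choose
embeddings $\varphi_j \colon E_{j+1} \to F$. Fix $j$, restrict
$\varphi_{j+1}$ to $E_{j+1}$, and put
$y = \varphi_j c_j \varphi_{j+1}^* \in \cK(F) \subseteq B$. Then
$ey=ye=0$.

We check that $y \in \overline{BeB}$. The operator $y$ is a limit of sums
of operators $\theta_{\xi,\eta}$ with
$\langle \xi,\xi \rangle \in J(E) \subseteq J(R)$. Such a vector $\xi$ is
a limit of sums of vectors $\xi\langle \zeta,\zeta'\rangle$ with
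$\zeta,\zeta' \in R$. Finally,
$$\theta_{\xi\langle \zeta,\zeta'\rangle,\eta} =
\theta_{\xi,\zeta}\,\theta_{\zeta',\eta} =
\lim_{k \to \infty} \theta_{\xi,\zeta}\, e^{1/k}\, \theta_{\zeta',\eta}
\in \overline{BeB}.$$

By Lemma~\ref{lm:nilpotent}, $y$ is a limit of invertible elements in
$B+\C 1$. It follows from \cite[Theorem~2.2]{Ror:unitary} that there is a
unitary $u_j$ in $B+\C 1$ such that
$$u_j\big(|y|-\tfrac12\big)_+ = y\,g(|y|),$$
where $g(0)=0$ and $g(t) = (t-\tfrac12)_+/t$ for $t>0$. Let
$\xi \in E_j$ and put $\eta = \varphi_{j+1}\xi$. By \eqref{eq:transport}
we have $y\eta = \varphi_j\xi$ and $y^*y\eta = \eta$. Applying the
displayed identity to $\eta$ therefore gives
$u_j\varphi_{j+1}\xi = \varphi_j\xi$. Lemma~\ref{lm:telescope}, with
$G_j = E_j$, $H = F \oplus R$, and $\Phi_j$ the restriction of
$\varphi_j$ to $E_j$, completes the proof.
\end{proof}

\begin{corollary} \label{cor:Z}
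Let $A$ be a separable $\cZ$-absorbing \Cs. If $a \in (A \otimes \cK)^+$
and $b \in M_n(A)^+$ satisfy $a \precsim b$, then $H_a \cong H_c$ for
some $c \in M_{n+1}(A)^+$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:Z} with $R=A$ gives
$H_a \emb H_b \oplus A \subseteq A^{n+1}$. Now use (b).
\end{proof}

\end{document}
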